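# One Stalled Queue Suffices: Robustness of PGAS Programs on Clusters of Every Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calin, Derevenetc, Majumdar and Meyer proved that robustness of partitioned global address space (PGAS) programs is PSPACE-complete for a given number of nodes. We show that every non-robust program in their model has a violation in which only one queue of one process delays anything. For a given number of nodes, this yields an algorithm whose running time is quadratic in the number of states reachable under sequential consistency, up to a polynomial factor. We then determine the complexity of robustness for all numbers of nodes at once. It remains PSPACE-complete for barrier-free client–server programs. It is EXPSPACE-complete with barriers, 2EXPSPACE-complete with arbitrary request targets, and undecidable with both.

## 1. Known results and new results

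A PGAS program copies data between nodes through asynchronous FIFO queues. It is *robust* if no computation has a happens-before cycle, so that every computation is equivalent to a sequentially consistent (SC) one [7].

### Known results

- **PGAS.** Calin et al. [1] proved that robustness is PSPACE-complete for finite domains and a given number N of nodes, written in unary. In their normal form for violations, every queue may delay. They state that *locality*, the existence of a violation in which only one process delays, does not hold for PGAS.
- **Store buffers.** Locality holds for TSO [2]. It gives a reduction to SC reachability and decidability for unboundedly many threads [3]. Derevenetc, Meyer and Schweizer [4] extended these results to a store-buffer model designed as an approximation of PGAS. That model delays stores whose values are already known. It has neither the asynchronous reads nor the global barriers of [1].
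- **RDMA.** For the related RDMA model, Abdulla, Atig, Rajanbabu and Spengler [5] proved that robustness is EXPSPACE-complete, and PSPACE-complete without polls. The number of threads is given, and their two-part normal form does not restrict which threads delay.
- **General memory models.** Conrado, Spengler, Atig and Pavlogiannis [6] proved a PSPACE bound for every prefix-closed memory model definable in Kleene algebra with tests, again for a given set of threads.

### New results

**Theorem 1 (one stall).** Every non-robust PGAS program has a violating computation in which all commands execute atomically, with one exception. In a single queue of a single process, from some request onward, either all writes, or all reads and writes, are postponed to the very end. The domains need not be finite.

Thus locality does hold in the exact model of [1], even for queues rather than processes.

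**Theorem 2 (given N).** Consider a program P with finite domains, whose control graph has no self-loops or parallel edges. Suppose it has S reachable SC states on N nodes. Then its robustness on N nodes can be decided in deterministic time S²·poly(|P|, N).

The condition on the graph can be met by subdividing edges; S then refers to the subdivided program. The automaton of [1] has no such bound. On one node, straight-line code that uses m queues once each has S = O(m), while that automaton has at least 10^m reachable states.

For the third theorem, the input is a program P with finite domains and a number k ≥ 1 in unary. Nodes 1,…,k are *named*, and any further nodes are *anonymous*. A constant `id` equals the rank on named nodes and 0 on anonymous nodes. The code cannot read N. The target of a request is the issuing node itself, a named node given by an expression, or a *wildcard*, which nondeterministically selects any node.

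**Theorem 3 (all N).** Deciding whether P is robust on N nodes for every N ≥ k has the following complexity.

| | without barriers | with barriers |
|---|---|---|
| **without wildcards** | PSPACE-complete | EXPSPACE-complete |
| **with wildcards** | 2EXPSPACE-complete | undecidable |

The first entry extends the PSPACE bound of [1] to arbitrarily many additional clients. To my knowledge, none of the three theorems was known for this model.

We add to the language of [1] a blocking command `wait(q)`. In [1], waiting is implemented by polling, but an unsuccessful poll itself closes a happens-before cycle. Theorems 1 and 2 and all upper bounds hold with or without `wait`. The lower bounds above PSPACE use it.

## 2. The model

### Programs and computations

The code P is a finite graph whose edges carry commands. Each node runs P and has:

- a *local state*, consisting of a control state and registers;
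- a memory with address set A and values in D;
- one FIFO queue for each identifier in Q.

Registers and memory are initially 0. A *location* is a pair (node, address). In complexity statements, the domains and operator tables are given explicitly as part of P.

The commands are assignments, `assume` tests on registers, loads and stores on the node's own memory, barriers, waits, and remote reads and writes.

A remote read or write issues a *request* to copy a source location to a destination location. At least one of the two is on the issuing node. Both locations and the queue are fixed at issue. Later a *fetch* reads the source, and still later a *deposit* writes that value to the destination. These are the two pop events of [1]. Within a queue, fetches occur in issue order, and so do deposits.

The command `wait(q)` is enabled when all requests in the process's queue q have been deposited. A barrier is taken by all processes together and does not drain any queue.

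An *operation* is one execution of a command. A barrier is a single operation belonging to every process. An operation specifies its control edges, locations and queue, but not the values transferred. Every operation has an *issue event*, and a request also has a fetch and a deposit.

Loads and fetches are *reads*. Stores and deposits are *writes*. Both are *accesses*; for a load or store, the issue event is the access. Two accesses *conflict* if they have the same location and at least one is a write.

A *computation* is a finite sequence of events that is executable from the initial state and completes all its requests. Processes may stop in any control state. Pending requests can always be completed.

### Robustness

For a computation τ, let H(τ) be the graph on its operations with an edge o → o′, for o ≠ o′, in two cases:

- o and o′ share a process, and o is issued first (*program order*);
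- an access of o precedes a conflicting access of o′.

We call τ *violating* if H(τ) has a cycle. A program is *robust* if it has no violating computation.

This is the definition of [1]. Contracting their identity relation gives a graph with the same paths between distinct operations as H(τ). A cycle within one operation lies in their identity relation and is not counted.

### Rescheduling

Let ≺ be the transitive closure of the following constraints on events:

- issue events follow program order;
- a request's issue precedes its fetch, which precedes its deposit;
- the fetches of one queue follow issue order, and so do its deposits;
- a request's deposit precedes every subsequently issued wait on its queue.

Every computation is a linearization of ≺.

**Lemma 4 (rescheduling).** Let τ be a computation and E a set of its accesses such that:

1. E contains every load that is not the last operation of its process.
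2. If a deposit is in E, so is its fetch.
3. If a read is in E, so is every earlier write to its location.

Let τ′ be a linearization of ≺ that agrees with τ on every conflicting pair with a member in E. Then τ′ is a computation.

*Proof.* A read in E has the same last preceding write to its location in both sequences, or none in either. That write belongs to E.

We show three things by induction along τ′. Each event is enabled. Each issue event starts from the same local states as in τ. Each access in E transfers the same value as in τ.

A process's local state at an issue event is determined by its earlier operations and the values of their loads. Those loads are in E, so the local state is unchanged. Hence the addresses, queue, stored value and outcome of an `assume` are unchanged. A load is enabled whatever value it obtains. Fetches, deposits and waits are enabled because τ′ respects ≺.

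Finally, a read in E obtains the same value by the first paragraph, and a deposit in E writes the same value by condition 2. ∎

A *serial sequence* is a list of operations with the events of each operation written consecutively. It need not be executable. An *SC computation* is a serial sequence that is a computation. If H(τ) is acyclic, any topological order of it is an SC computation: apply Lemma 4 with E the set of all accesses.

## 3. One stall suffices

### Witnesses

Let f be the fetch or deposit of a request c, and put Δ(f) = {g : f ⪯ g}. Call f *stallable* if Δ(f) contains no issue event. Equivalently, the process does not wait on that queue after c.

Fix a stallable f. We call c and all later requests in its queue *held requests*. If f is a deposit, Δ(f) consists of their deposits. If f is a fetch, it consists of their fetches and deposits. Events in Δ(f) are *held*, and all other events are *live*.

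For a serial sequence σ, obtain σ^f by moving the held events to the end, keeping their order. Since Δ(f) is upward closed, σ^f respects ≺.

If σ^f is a computation, it remains one when σ is cut after c or any later operation. The new live part is a prefix of the old one, and the remainder just drains the queue.

The *ports* of an operation are its processes and the pairs (location, read/write) of its live accesses. Two ports *match* if they are the same process or describe conflicting accesses. Two operations are *linked* if they have matching ports. Write o ⇝ o′ if o precedes o′ in σ and they are linked. In that case o → o′ is an edge of H(σ^f).

A *witness* is a pair (σ, f), with σ serial and f a stallable access of a request c, such that:

- σ^f is a computation;
- the last operation d of σ satisfies c ⇝⁺ d;
- d has a live access conflicting with f.

The following is the precise form of Theorem 1.

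**Proposition 5.** A program is non-robust if and only if it has a witness.

*Proof.* A witness gives the cycle c →⁺ d → c in H(σ^f).

Conversely, let τ be a violating computation with as few operations as possible. Let e be its last issued operation. Call an event *early* if it precedes the issue of e, and *late* otherwise.

As in the cancellation lemma of [1], deleting the events of e leaves a computation τ − e. Indeed, the early part is unchanged, and only fetches and deposits follow it. By minimality, H(τ − e) is acyclic.

**Choosing the stall.** By a *pair* we mean conflicting accesses (u, v) of distinct operations, with u before v in τ. The pair is early or late according to whether u is.

Let G consist of the program-order edges and the edges of the early pairs. The operation e has no outgoing edge in G, and G − e is a subgraph of H(τ − e). So G is acyclic.

Adding all late pairs to G gives the cyclic graph H(τ). Choose an inclusion-minimal set T of late pairs for which G + T is cyclic. Then choose (x, f) ∈ T with **f as late as possible in τ**. Let c and d be the operations of f and x, respectively.

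Since x is late, f comes strictly after the last issue event. So does every event of Δ(f). Therefore f is a stallable fetch or deposit. The choice of f also gives:

> (∗) If (u, v) is an early pair or belongs to T, then u precedes f in τ. In particular, u is live.

**Building the computation.** By minimality of T, the graph

G′ = G + (T ∖ {(x, f)})

is acyclic and contains a path from c to d. Let σ be a topological order of G′, viewed as a serial sequence.

For every early pair (u, v), the access u precedes v in σ. By (∗), it also precedes v in σ^f. Conflicts within one operation are ordered by ≺.

The set of early accesses satisfies conditions 1–3 of Lemma 4, since the only possible late load is e. Hence σ^f is a computation.

**Keeping a cycle.** Take a path c = o₀ → ⋯ → oₘ = d in G′. Let oⱼ be the last held request on it. Either oⱼ = c, or c ⇝ oⱼ because they share a process.

For i > j, all events of oᵢ are live. The edge entering oᵢ comes from program order or from a pair whose first member is live by (∗). Thus oᵢ₋₁ ⇝ oᵢ.

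Since c ≠ d, we obtain c ⇝⁺ d. The access x is live by (∗) and conflicts with f. Cutting σ after d gives a witness. ∎

As in [4], the new violation may have a different happens-before graph from the old one.

**Sharpness.** One queue cannot be improved to a bounded number of requests. Let one process request a copy x → y, then request m copies u → v in the same queue, and then load y. The four addresses are distinct. In every violation, all m + 1 requests are pending at the load.

### A machine without queues

Define a machine M(P, N) that executes whole operations atomically, as under SC. At one request c of its choice, it selects the fetch or the deposit f. It then records:

- the process and queue of c;
- the location and kind of f;
- a *cursor*, initially any port of c.

From then on it omits held events, including those of c, and forbids waits on the stalled queue. When a later operation o has a port matching the cursor, the machine may move the cursor to any port of o. If o also has a live access conflicting with f, the machine may accept.

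This adapts the instrumentation idea of [3]. Here no delayed value needs to be stored, and the record has O(log(N|A||Q|)) bits.

**Corollary 6.** P is non-robust on N nodes if and only if M(P, N) has an accepting run.

*Proof.* A run executes the live part of some σ^f. Appending the omitted events drains the queue and gives a computation. The cursor moves and the acceptance step trace a chain c ⇝⁺ d, so an accepting run gives a witness.

Conversely, take a witness and a chain c = o₀ ⇝ ⋯ ⇝ oₘ = d. At each oᵢ with i < m, put the cursor on a port matching a port of oᵢ₊₁. This run accepts at d. ∎

## 4. Proof of Theorem 2

Because M omits writes, it can visit states that are not SC-reachable. We need a criterion that refers to SC computations only. In this section there are no wildcards, as in [1].

Let σ be serial and f stallable. An operation is a *hit* if one of its live accesses conflicts with a held access of an earlier operation. Call (σ, f) *connected* if h ⇝⁺ o for every held request h and every operation o after h.

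**Lemma 7.** Suppose no operation of σ, except possibly the last, is a hit. Then σ is a computation if and only if σ^f is.

*Proof.* Let E consist of the live accesses of all operations but the last.

In σ, no member of E is preceded by a conflicting held access. Across operations this would be a hit, and within one operation a held access never precedes a live one. The same statement holds trivially in σ^f.

So the two sequences agree on every conflicting pair that meets E. Condition 3 of Lemma 4 follows for both sequences. Conditions 1 and 2 hold because loads are live and a live deposit has a live fetch. Apply Lemma 4 in either direction. ∎

**Lemma 8.** A program is non-robust if and only if it has an SC computation σ with a stallable f such that (σ, f) is connected and contains a hit.

*Proof.* Given such a σ, cut it after its first hit o. By Lemma 7, σ^f is a computation. A live access of o conflicts with a held access of some earlier request h. Thus o → h in H(σ^f), and h ⇝⁺ o closes a cycle.

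Conversely, take a witness (σ, f), with held requests c = h₁,…,hᵣ in order. Define the *level* of an operation o as the largest j with hⱼ ⇝* o, or 0 if there is none.

Levels do not decrease along ⇝. So stably sorting σ by level gives a serial sequence ρ in which linked operations keep their order. Therefore ρ^f respects ≺ and orders all conflicts as σ^f does. By Lemma 4, ρ^f is a computation.

The request hⱼ is the first operation of level j, and hᵢ ⇝ hⱼ for i < j. Hence (ρ, f) is connected. The operation d of the witness still follows c, so it is a hit. Cut ρ after its first hit and apply Lemma 7. ∎

### The search

We search SC computations and certify connectedness along the way. All accesses are now performed; "held" and "live" are only labels.

Call barriers and held requests *resets*. A *booking* is a process together with an enabled non-barrier control edge. It commits the process to that next operation. Under SC, whether this edge is enabled, and which locations and queue it uses, depend only on the process's local state. So a booking remains valid while other processes move.

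The search keeps an SC state s and a set R of bookings, with at most one booking per process.

1. Run under SC with R empty, up to and including some request c. Choose its fetch or deposit as f.
2. Repeat the following, where o is the operation just executed.
   - Add, one at a time, any number of bookings for unbooked processes whose chosen operations are linked to o. Never book a reset or a wait on the stalled queue.
   - Execute a booked operation and remove its booking. Alternatively, if R is empty, execute a reset.
3. During the run, record one held access of some held request, possibly c. Accept when a later operation has a live access conflicting with it.

**Soundness.** No booking survives a reset. So every non-reset operation after c is linked to an earlier operation at or after the latest reset. By induction, it is reachable by ⇝ from that reset. Any two resets are linked through the process of c. Hence an accepting run satisfies Lemma 8.

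**Completeness.** Take (σ, f) as in Lemma 8, and let o′ be a non-reset operation after c. Let z be the latest reset before o′. Either z is a barrier, which is linked to o′, or z is a held request, and z ⇝⁺ o′. In both cases, the last operation o before o′ that is linked to o′ is z or comes after z.

The process of o′ does not move between o and o′. So o′ can be booked immediately after o, and the booking is used before the next reset. Doing this for every o′ lets the search follow σ and accept at a hit.

**Running time.** From a pair (s, R), execute the booked operations in order of rank. This gives an SC-reachable state s′. The control graph has no self-loops or parallel edges, so R can be read off the control states in s and s′. There are therefore at most S² pairs (s, R).

The remaining search data are the phase, the stalled queue, the kind of f, the recorded access and the ports of the last operation. They take polynomially many values.

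Apart from barrier steps, each search state has polynomially many successors. Barrier steps occur only when R is empty, and there are at most S of them from each such state. Graph search therefore takes time S²·poly(|P|, N). ∎

## 5. Upper bounds in Theorem 3

By Corollary 6, we must decide whether M(P, N) accepts for some N ≥ k. By Savitch's theorem, nondeterministic space bounds suffice. A *node state* is a local state together with the node's memory. It has polynomially many bits.

### Without wildcards: a small core

**Lemma 9.** Without wildcards, every witness has a chain c ⇝⁺ d whose non-barrier operations belong to at most K = 2k|A| + 1 processes.

*Proof.* Take a shortest chain c = o₀ ⇝ ⋯ ⇝ oₘ = d. A barrier is linked to both c and d, so if the chain contains one, then m = 2 and we are done.

Otherwise, for each i < m choose a port tᵢ of oᵢ that matches a port of oᵢ₊₁. These ports are distinct: tᵢ = tⱼ with i < j would give the shortcut oᵢ ⇝ oⱼ₊₁.

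An anonymous node's memory is accessed only by its own operations. So whenever oᵢ and oᵢ₊₁ belong to different processes, tᵢ describes an access to a named node. There are 2k|A| such ports. ∎

The *core* consists of the named nodes and the at most K anonymous nodes from Lemma 9. By symmetry, it suffices to guess how many anonymous nodes it contains. We may restrict M so that its record refers only to the core, and so that only core operations and barriers use the record. A *core state* g, including the record, has polynomially many bits.

Call the other nodes *extras*. They run under plain SC, and no other node accesses their memory.

One endpoint of every request is local. So a non-barrier step of an extra makes at most one access outside its own node, and that access is to a named location. For a writing step, its enabledness, location and value depend only on the extra's node state. This gives the following property.

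> **Copying.** Suppose an extra moves from s to s′ and changes the core state from g to g′. Another extra in state s can immediately make the same move, leaving g′ unchanged.

Copying, and the first-write argument below, are standard for read/write leader–contributor systems [8]. Corollary 6 and Lemma 9 make them applicable to robustness.

### No wildcards and no barriers: PSPACE

There are J = k|A||D| pairs (named location, value). Simulate the core together with at most J extras. Maintain the set W of pairs that these extras have written so far. Also allow a *replay* step, which writes any pair in W again. The simulation uses polynomial space.

Suppose M has an accepting run with any number of extras. For each pair written by an extra, keep the first extra that writes it. Delete all other extras, and replace their writes to named locations by replays. This is an accepting run of the simulation.

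Conversely, take an accepting run of the simulation. For each replay, add a fresh extra. It copies, step by step, the extra that first wrote the replayed pair, and stops just before that write. It then performs the write at the time of the replay. By the copying property, this is an accepting run of M for some N.

### Barriers but no wildcards: EXPSPACE

Use abstract states (g, X), where X is the exact set of node states occupied by extras. Initially, X is empty or contains only the initial anonymous state. There are three kinds of transition.

1. A non-barrier core step changes g and leaves X unchanged.
2. An extra step from s ∈ X to s′ updates g. It replaces X by either X ∪ {s′} or (X ∖ {s}) ∪ {s′}.
3. The core takes a barrier, and X is replaced by X′. This requires a relation B ⊆ X × X′ of barrier moves with domain X and range X′.

Every concrete run projects to an abstract run.

For the converse, we prove the following by induction on an abstract run ending in (g, X). For every m ≥ 1, some concrete run reaches g with occupied set exactly X and at least m extras in each state of X.

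The initial case and core steps are immediate. For a step of type 2, use the induction hypothesis with 2m. By copying, move m extras from s if s is retained, and all of them otherwise. For a barrier, use the hypothesis with m·max(1, |X′|). Distribute all extras in each state among its B-successors, sending at least m to each.

Abstract states have exponential size, and transitions can be checked in exponential space. This gives the bound.

### Wildcards but no barriers: 2EXPSPACE

Store each part of M's record at the node it concerns:

- the stalled queue and the kind of f, at the issuing node;
- the address and kind of f, at the node owning its location;
- the cursor, at the process it names or at the owner of the location it names.

Include `id` in the node state. Keep a global phase with three values: before the stall, after the stall, and accepted.

An operation involves at most two nodes, its issuer and its target. All its ports belong to those nodes. So each step of M reads and changes only the phase and the extended states of at most two nodes.

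We can now count nodes by state, as in [9]. Build a Petri net with one place for each phase and each extended node state, and one transition for each step of M. The initial marking contains the initial phase and the named nodes. One further transition creates an anonymous node in its initial state.

Creations can be moved to the beginning of a firing sequence. Hence the accepting place can be marked if and only if M(P, N) accepts for some N.

The net has exponential size, and Petri net coverability is in EXPSPACE [10]. This gives the 2EXPSPACE bound.

## 6. Lower bounds in Theorem 3

### Reduction from SC reachability

Reserve an address `buf`. Call a program *synchronous* if every request:

- uses `buf` as its local endpoint;
- uses another address as its remote endpoint;
- is immediately followed by a wait on its queue.

Such requests, combined with local loads and stores of `buf`, implement remote *get* and *put* commands.

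**Lemma 10.** Synchronous programs are robust for every N.

*Proof.* Each operation has at most one access outside the buffers. Define its time as the position of that access, or the position of its issue event if it has no such access.

All events of an operation precede the next issue event of its process. So program-order edges increase time. A conflict on a buffer lies within one process and follows program order. Every other conflict edge increases time by definition. Hence H(τ) is acyclic. ∎

Take a synchronous program with a control state `goal`. At `goal`, attach a request that copies a fresh address u to a fresh address v on the same node, followed by a load of v.

If `goal` is SC-reachable, delaying this deposit past the load gives a violation.

Conversely, by Lemma 10, a violation must use the attached code. Stop it at the first arrival at `goal`, and complete the pending requests. This is a computation of the synchronous program. By Lemmas 10 and 4, some SC computation has the same operations, so `goal` is SC-reachable.

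It therefore suffices to prove hardness of the following question: can a synchronous program reach `goal` under SC for some N? The three space classes are closed under complement.

We take k = 1 and call node 1 the *leader*. The code branches on `id`. A string of length n is stored in n registers or addresses.

### PSPACE

The leader simulates a polynomial-space Turing machine in its registers. The other nodes do nothing.

### EXPSPACE, with barriers

Acceptance of a deterministic Turing machine on an initially blank tape of 2ⁿ cells, with n in unary, is EXPSPACE-complete.

Each anonymous node guesses an n-bit cell index and holds a symbol, initially blank. The leader holds the machine state and the head position h. One machine step is simulated as follows.

1. The leader guesses the scanned symbol a and computes the symbol b to be written. It stores (h, a, b) in its memory and clears a flag `ack`.
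2. All nodes take a barrier.
3. Every anonymous node gets (h, a, b). If its index is h, it assumes that its symbol is a, replaces the symbol by b, and puts 1 into the leader's `ack`.
4. All nodes take a barrier.
5. The leader checks that `ack` is 1 and updates the machine state and h.

By induction, after every completed step each anonymous node holds the true content of its cell. The guess a was correct because at least one node checked it. With one node per cell, the whole run can be simulated. The leader enters `goal` when the machine accepts.

### 2EXPSPACE, with wildcards

Give every anonymous node a *colour*, initially `free`. We implement a command move(i, j).

The leader stores (i, j), clears `ack`, and puts 1 into address `mail` of a wildcard target. It continues only after reading 1 from `ack`.

An idle anonymous node that reads 1 from its `mail` first clears it. It then gets (i, j), assumes that its colour is i, changes its colour to j, puts 1 into the leader's `ack`, and becomes idle again.

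At most one message is outstanding at any time. So a completed move recolours exactly one node from i to j. A move can complete whenever some node has colour i. An unsuitable target merely blocks the simulation.

We use a theorem of Baumann, Majumdar, Thinniyam and Zetzsche [11]. A *transducer-defined Petri net* has as its places the words of a length given in unary. Three finite transducers specify its transitions, which have the forms

p → p′,  p → p′ + p″,  p + p′ → p″.

Starting from one token on a given place w_init, it is 2EXPSPACE-hard to decide whether a given place w_final can be marked.

Use the places as colours. The leader begins with move(`free`, w_init). To fire a transition, it guesses the words involved and checks them with the appropriate transducer. It then moves the input tokens to `free` and creates the output tokens from `free`. Between transitions, it may execute move(w_final, `free`) and enter `goal`.

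The program has polynomial size. Every successful simulation gives a covering firing sequence. Conversely, every finite firing sequence can be simulated with enough anonymous nodes.

### Undecidability, with both

Represent the two counters of a counter machine by the numbers of nodes of two colours. Increments and decrements use `move`.

To test counter i for zero, the leader stores i and takes two barriers. An idle anonymous node may take the first barrier. It must then get i, assume that its colour differs from i, and take the second barrier before becoming idle again. Thus the test can complete exactly when no node has colour i.

The leader enters `goal` when the counter machine halts. A halting run uses bounded counter values, so `goal` is reachable for some N if and only if the machine halts. Halting of two-counter machines is undecidable [12]. This completes the proof of Theorem 3. ∎
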